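\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\IND}[1]{\mathbb{I}\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\risk}{{\rm risk}_n}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\step}[1]{\medskip\noindent{\em #1.}\quad}

\begin{document}
\title{The Exact Detection Boundary of Rank Tests\\ for Sparse Positive Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study tests of independence between two variables with unknown marginals when, under the alternative, only a fraction $\eps$ of the $n$ observed pairs are dependent. We prove that no rank test has any power when $\eps=o(n^{-3/4})$, whatever the copula of the dependent pairs. This settles a conjecture of Arias-Castro, Huang and Verzelen. For the Gaussian copula with correlation $\rho$, we then give a necessary and sufficient condition for detection, valid for arbitrary sequences $(\eps,\rho)$, and we find the limit of the optimal risk on the detection boundary. There, the log-likelihood ratio of the ranks is asymptotically normal when $n(1-\rho)\to\infty$, and has the one-point law of the KPZ equation in the limit when $n(1-\rho)\to0$. The ranks are fully efficient down to $\eps=n^{-2/3+o(1)}$ and no further. A weighted higher criticism rank test adapts to the parameters at the cost of an iterated logarithm, which cannot be avoided.
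\end{abstract}

\section{Introduction}
The theory of sparse mixture detection, which goes back to Ingster \cite{Ing} and Donoho and Jin \cite{DJ}, asks how small a contamination can be and still be noticed. When the null distribution is known, the detection boundary is available for large classes of models \cite{CW,Kot}, and so is, in a number of cases, the limit of the likelihood ratio on the boundary \cite{Ing,DiJ}. When it is unknown, one turns to distribution-free procedures, whose power is usually compared with that of an oracle \cite{AW,SCA}. If they fall short of the oracle, this comparison does not say whether a better procedure exists.

This is the situation for the bivariate problem introduced by Arias-Castro, Huang and Verzelen \cite{AHV}, which is the work closest to ours. We resolve it by analyzing the likelihood ratio of the ranks themselves.

\subsection{Gaussian Mixture Copula Model}
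We observe $n$ iid copies of $(X,Y)=(F^{-1}(U),G^{-1}(V))$, where $F$ and $G$ are unknown continuous distribution functions and
\begin{equation}\label{model}
(U,V)\sim(1-\eps)\,{\rm Unif}([0,1]^2)+\eps\,C,\qquad 0\le\eps<1/2.
\end{equation}
Here $C$ is a copula, that is, a distribution on $[0,1]^2$ with uniform marginals. We test $\cH_0:\eps=0$ against the alternative $\cH_1$ given by parameters $(\eps,C)$ that may depend on $n$. The risk of a test is the sum of its two error probabilities. A test is asymptotically powerful if its risk tends to $0$, and asymptotically powerless if the limit inferior of its risk is at least $1$. A rank test depends only on the ranks $R_l$ of the $X_l$ and $S_l$ of the $Y_l$.

In \cite{AHV}, $C$ is the Gaussian copula with correlation $\rho\in[0,1]$, and $\eps=n^{-\beta}$. It is shown there that, with known marginals, the boundary is $\gamma=1/2-\beta$ when $\rho=n^{-\gamma}$, and $\gamma=4\beta-2$ when $\rho=1-n^{-\gamma}$. A higher criticism rank test is shown to attain it when $\beta<3/4$. For $\beta>3/4$, tests that count small rank differences are shown to be powerless, and the same is conjectured for all rank tests. We are not aware of later progress on this question.

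We allow arbitrary sequences $(\eps,\rho)$ and define
\begin{equation}\label{J}
J=n\eps^2\rho^2\,\min\bigg\{\frac1{1-\rho},\ \sqrt{\frac{\log(1+n(1-\rho))}{1-\rho}}\bigg\},
\end{equation}
the minimum being read as $\sqrt n$ when $\rho=1$. Our findings are as follows.
\begin{enumerate}
\item[(a)] {\em Detection boundary.} All rank tests are asymptotically powerless if and only if $J\to0$, and one of them is asymptotically powerful if and only if $J\to\infty$ (Theorem~\ref{thm:boundary}). Since $J\le n^{3/2}\eps^2$, this contains the conjecture.
\item[(b)] {\em Normal regime.} When $n(1-\rho)\to\infty$, the log-likelihood ratio of the ranks is asymptotically normal on the boundary, with an explicit variance (Theorem~\ref{thm:normal}). For $1/2<\beta<3/4$, the efficiency of the ranks relative to the oracle is
\[
\min\Big\{1,\sqrt{(3-4\beta)/(1-\beta)}\Big\},
\]
so there is a second transition at $\beta=2/3$.
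\item[(c)] {\em Polymer regime.} When $n(1-\rho)$ converges and $n^{3/4}\eps\to\theta>0$, the likelihood ratio of the ranks converges to an explicit Wiener chaos series (Theorem~\ref{thm:polymer}). If $n(1-\rho)\to0$, this is the normalized solution of the stochastic heat equation at time $\theta^4/2$.
\item[(d)] {\em Adaptation.} One test, which does not use $(\eps,\rho)$, has power tending to one whenever $J\gg\log\log(e^e+n(1-\rho))$. This factor cannot be improved in order (Theorem~\ref{thm:adapt}).
\end{enumerate}

\subsection{General Mixture Copula Model}
The barrier at $n^{-3/4}$ has nothing to do with normality. It holds for every sequence of copulas, with or without a density (Theorem~\ref{thm:any}). Nor is it caused by the restriction to ranks: all our lower bounds for rank tests apply to arbitrary tests, in the worst case over $F$ and $G$ (Proposition~\ref{prp:all}).

The exponent can be guessed as follows. Even when $U_l=V_l$, the difference $S_l-R_l$ is of order $\sqrt n$, and as a function of $R_l$ it follows a Brownian bridge created by the other observations. The contaminated pairs thus lie on an unknown random path. Two independent such paths meet about $\sqrt n$ times, and each meeting adds about $n\eps^2$ to the logarithm of the second moment of the likelihood ratio.

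The link between hidden paths and directed polymers is known from the problem of detecting a trail in a noisy lattice \cite{ACHZ,CZ}. The limit in (c) is, for $n(1-\rho)\to0$, the one found for weakly disordered polymers in \cite{AKQ}, and its law was computed in \cite{ACQ}. We use its description as the density of a randomly shifted white noise, for which see \cite{QRV}. The truncated second moment method is due to Ingster \cite{Ing}. Our main task is to carry it out, with the exact constant, for a random permutation.

\section{General Mixture Copula Model}
Let $\tau$ be the permutation of $[n]$ with $\tau(R_l)=S_l$. By exchangeability it is sufficient for the ranks. Under $\cH_0$ it is uniform and independent of the order statistics $\xi=(U_{(i)},V_{(i)})_{i\le n}$. Let $L$ be the likelihood ratio of $\tau$. The smallest risk of a rank test is
\[
\risk=\E_0\min(L,1)=1-\tfrac12\E_0|L-1|.
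\]
We write $I_1$ for the set of contaminated indices, $M=|I_1|$, and $(n)_k=n!/(n-k)!$. The letter $K$ stands for a universal constant that may change from line to line. For $f$ on $[0,1]^2$, we write $\int f$ for its Lebesgue integral and put $f_1(u)=\int f(u,v)dv$, $f_2(v)=\int f(u,v)du$.

\subsection{The likelihood ratio rank test}
\begin{thm}\label{thm:any}
Let $C=C_n$ be any sequence of copulas. If $n^{3/4}\eps\to0$, then every rank test is asymptotically powerless. If $n^{3/4}\eps=O(1)$, then no rank test is asymptotically powerful.
\end{thm}

\begin{proof}
Divide the square into cells of side $1/m$, where $m=\lceil n^{4/3}\rceil$, and move each contaminated point to a uniform position in its cell. The ranks are unchanged unless a contaminated point shares a row or a column of cells with another point. This has probability at most $2n^2\eps/m\to0$, so $L$ changes by $o(1)$ in $L^1(\P_0)$. The new copula, which we call the {\em checkerboard version} of $C$, has a density $c\le m$, and $\eps^2\int c^2\le\eps^2m\to0$.

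Lemmas \ref{lem:second} and \ref{lem:mu} below, applied to it with $r=n$, $\ell=0$ and $D=[0,1]^2$, provide $\bar L\ge0$ such that $\E_0|L-\bar L|\to0$ and
\[
\E_0\bar L^2\le(1+o(1))\sum_{k\ge0}\frac{(Kn^{3/2}\eps^2)^k}{\sqrt{k!}}.
\]
If $n^{3/4}\eps\to0$, then $\E_0(\bar L-1)^2\to0$, so that $\risk\to1$. If $n^{3/4}\eps=O(1)$, we use instead $\E_0\min(\bar L,1)\ge(\E_0\bar L)^2/\E_0(\bar L+\bar L^2)$, which follows from $\min(x,1)\ge x/(1+x)$ and the Cauchy--Schwarz inequality.
\end{proof}

For the two lemmas, let $C$ have a density $c^*$, and let $c$ equal $c^*$ on a measurable set $D$ and $0$ elsewhere. Thus $c_1,c_2\le1$. Put $c_{ij}=c(U_{(i)},V_{(j)})$, and for $r\ge1$ let $E_r=\{i\in[n]:\min(i,n+1-i)\le r\}$. For $k$-tuples $\bi,\bj$, each with distinct entries in $[n]$, define
\[
g(\bi,\bj)=\E_0\prod_{p=1}^kc_{i_pj_p},\qquad
\mu_k(r)=\Big(\frac{\eps}{1-\eps}\Big)^{2k}n^{-k}\sum_{\substack{i_1<\dots<i_k\\ \text{in }E_r}}\ \sum_{\bj}g(\bi,\bj)^2 .
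\]

\begin{lem}\label{lem:second}
Suppose that $n\eps^2\to0$, $\eps^2\int c^2\to0$ and $n\eps\int(c^*-c)\to0$. Suppose also that, for some $r=r_n$ and some bounded $\ell=\ell_n\ge0$,
\begin{equation}\label{central}
\frac{\eps^2}n\sum_{i\notin E_r}\sum_jc_{ij}^2\le\ell
\end{equation}
with $\P_1$-probability tending to one. Then there is $\bar L$ with $0\le\bar L\le L$, $\E_0\bar L\to1$ and
\[
\E_0\bar L^2\le(1+o(1))\,e^\ell\Big(1+\sum_{k=1}^ne^{2k^2/n}\mu_k(r)\Big).
\]
\end{lem}

\begin{proof}
\step{Truncation} Let $f\ge0$. Under $\cH_1$, $(U_l,V_{l'})$ is uniform on the square for $l\ne l'$. Summing the covariances of the terms that share two indices or one index, we get
\begin{equation}\label{var}
{\rm Var}_1\Big(\frac1n\sum_{l\ne l'}f(U_l,V_{l'})\Big)\le2\int f^2+2n\int(f_1^2+f_2^2).
\end{equation}
For $f=\eps c$, this sum has mean at most $n\eps$ and variance at most $2\eps^2\int c^2+4n\eps^2\to0$. The terms with $l=l'$, which are nonnegative, add at most $\eps+\eps^2\int c^2\to0$ in expectation. Hence, for some deterministic $\delta_n\to0$, the set $\Omega$ of those $\xi$ that satisfy both \eqref{central} and $\frac\eps n\sum_{i,j}c_{ij}\le n\eps+\delta_n$ has $\P_1(\Omega)\to1$. Define
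\[
\bar L(\tau)=\E_0\Big[\IND{\xi\in\Omega}\prod_i(1-\eps+\eps c_{i\tau(i)})\ \Big|\ \tau\Big].
\]
The same formula with $c^*$ in place of $c$ and no indicator gives $L$. So $\bar L\le L$ and $\E_0\bar L\ge\P_1(\Omega)-n\eps\int(c^*-c)\to1$.

\step{Second moment} Take $\xi,\xi'\in\Omega$, with matrices $(c_{ij})$ and $(c'_{ij})$, and write
\[
(1-\eps+\eps c_{ij})(1-\eps+\eps c'_{ij})=(1-\eps)^2(1+\alpha_{ij}+\alpha'_{ij}),\qquad
\alpha'_{ij}=\frac{\eps^2c_{ij}c'_{ij}}{(1-\eps)^2}\,\IND{i\in E_r}.
\]
Then $\alpha_{ij}\ge0$. By the Cauchy--Schwarz inequality and the definition of $\Omega$,
\[
\frac1n\sum_{i,j}\alpha_{ij}\le w:=\frac{2(n\eps+\delta_n)}{1-\eps}+\frac{\ell}{(1-\eps)^2}=2n\eps+\ell+o(1).
\]
A uniform permutation passes through $k$ given positions in distinct rows and columns with probability $1/(n)_k$. This is at most $n^{-k}e^{k^2/n}$, because $\int_0^y-\log(1-x)dx\le y^2$ for $y\le1$. We expand the product, choosing $h$ factors $\alpha$ and $k$ factors $\alpha'$, and use $(h+k)^2\le2h^2+2k^2$. The mean over $\tau$ of $\prod_i(1+\alpha_{i\tau(i)}+\alpha'_{i\tau(i)})$ is then at most
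\[
\Big(\sum_{h=0}^ne^{2h^2/n}\frac{w^h}{h!}\Big)\Big(\sum_{k=0}^ne^{2k^2/n}n^{-k}\sum_{i_1<\dots<i_k}\sum_\bj\prod_p\alpha'_{i_pj_p}\Big).
\]
Let $h_0=e^3w+n^{1/4}$, which is $o(\sqrt n)$. In the first factor, the terms with $h\le h_0$ sum to at most $(1+o(1))e^w$. The others sum to at most $\sum_he^{3h-h_0}w^h/h!=e^{-n^{1/4}}$. Moreover, $(1-\eps)^{2n}e^w\le e^{\ell+o(1)}$. Finally, we integrate the second factor over independent $\xi,\xi'$ drawn from the null, dropping the restriction to $\Omega$. This gives $1+\sum_ke^{2k^2/n}\mu_k(r)$.
\end{proof}

\begin{lem}\label{lem:mu}
Let $i_0=0<i_1<\dots<i_k<i_{k+1}=n+1$ and $d_p=i_{p+1}-i_p$. Then
\begin{equation}\label{gaps}
\sum_\bj g(\bi,\bj)^2\le2\sqrt n\,(n^2/2)^k\prod_{p=0}^kd_p^{-1/2}.
\end{equation}
Consequently, $\mu_k(r)\le(Kn\eps^2\sqrt r)^k/\sqrt{k!}$ for all $k\ge1$ and $r\ge1$.
\end{lem}

\begin{proof}
Let $b_\bi$ be the density of $(U_{(i_1)},\dots,U_{(i_k)})$, and let $f(\mathbf v)=\int b_\bi(\mathbf u)\prod_pc(u_p,v_p)d\mathbf u$. Then $g(\bi,\bj)=\int fb_\bj$, and $\|f\|_2\le\|b_\bi\|_2$ because $c_1,c_2\le1$. Since $\sum_\bj b_\bj=(n)_k$, Jensen's inequality gives $\sum_\bj g(\bi,\bj)^2\le n^k\|b_\bi\|_2^2$. The spacings are Dirichlet$(d_0,\dots,d_k)$, so
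\[
\|b_\bi\|_2^2=\frac{n!^2}{(2n-k)!}\prod_{p=0}^k\binom{2d_p-2}{d_p-1}\le2\sqrt n\,(n/2)^k\prod_{p=0}^kd_p^{-1/2}.
\]
Here we used $\binom{2a}a\le4^a/\sqrt{a+1}$ and $\binom{2n}n\ge4^n/(2\sqrt n)$. This proves \eqref{gaps}.

If $i_1,\dots,i_k\in E_r$, the largest gap is at least $(n+1)/(k+1)$ and at least $n+1-2r$. The other $k$ gaps therefore sum to at most $2r$, and they determine $\bi$ once the position of the largest is given. Using $d^{-1/2}\le\int_{d-1}^dx^{-1/2}dx$ and Dirichlet's integral, we obtain
\[
\sum_\bi\sqrt n\prod_{p=0}^kd_p^{-1/2}\le(k+1)^{3/2}\sum_{d_1+\dots+d_k\le2r}\ \prod_{p=1}^kd_p^{-1/2}\le(k+1)^{3/2}\frac{(2\pi r)^{k/2}}{\Gamma(k/2+1)}.
\]
We conclude with $\Gamma(k/2+1)^2\ge2^{-k}k!$.
\end{proof}

\subsection{Tests that are not based on ranks}
The next argument adapts the use of Ramsey's theorem for decision trees in \cite{MSM}.

\begin{prp}\label{prp:all}
For all $n,\eps,C$, the supremum over continuous $F,G$ of the risk of any test is at least $\risk$.
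\end{prp}

\begin{proof}
Fix a test $\psi$ and an integer $m\ge n$. For sets of integers $A=\{a_1<\dots<a_n\}$ and $B=\{b_1<\dots<b_n\}$, let $\psi_{A,B}(R,S)$ be the mean of $\psi$ when the $X_l$ and $Y_l$ are independent and uniform on $[a_{R_l},a_{R_l}+1]$ and $[b_{S_l},b_{S_l}+1]$. Color each set of $2n$ positive integers by the function $\lfloor m\psi_{A,B}\rfloor$, where $A$ and $B$ are its lower and upper halves. Ramsey's theorem gives a set of size $2m$ whose $2n$-subsets all have the same color. Call its halves $\mathcal A$ and $\mathcal B$. All $\psi_{A,B}$ with $A\subset\mathcal A$, $B\subset\mathcal B$ are within $1/m$ of a single rank test.

Let $F$ spread mass $1/m$ uniformly over $[a+y_a,a+y_a+1/m]$ for each $a\in\mathcal A$, where the $y_a$ are iid uniform on $[0,1-1/m]$. Define $G$ likewise and independently from $\mathcal B$. With probability $1-O(n^2/m)$, the $U_l$ fall in distinct intervals of the grid of mesh $1/m$, and so do the $V_l$. Given such values and averaging over $(F,G)$, the data are within $2n/m$ in total variation of the distribution that defines some $\psi_{A,B}(R,S)$. So the average risk of $\psi$ is at least $\risk-O(n^2/m)$. Let $m\to\infty$.
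\end{proof}

\subsection{Linear rank statistics}
A sharp bound on the second moment identifies the limit of $L$ as soon as some statistics account for all of it. This is the principle behind small subgraph conditioning \cite{Jan}, and we use it in the following form.

\begin{lem}\label{lem:limit}
Suppose that $\E_0|L-\bar L|\to0$ and $\limsup\E_0\bar L^2\le\E Z^2<\infty$ for some random variable $Z$. Suppose that, for each $\delta>0$, there is $Z'$ with $\E(Z-Z')^2\le\delta$, and there are uniformly bounded statistics $Z_n'(\tau)$ that converge in law to $Z'$ under $\cH_0$ and satisfy $\liminf\E_1Z_n'\ge\E ZZ'$. Then $L$ converges in law to $Z$ under $\cH_0$, and $\risk\to\E\min(Z,1)$.
\end{lem}

\begin{proof}
Since $\E_0\bar LZ_n'=\E_1Z_n'+o(1)$, we have $\limsup\E_0(\bar L-Z_n')^2\le\E Z^2-2\E ZZ'+\E Z'^2\le\delta$. Let $\delta\to0$.
\end{proof}

For an $n\times n$ matrix $a$, define
\[
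T=\sum_la_{R_lS_l}-\frac1n\sum_{i,j}a_{ij},\qquad T_1=\sum_{l\in I_1}a_{R_lS_l},\qquad v(a)=\frac1n\sum_{i,j}a_{ij}^2,
\]
and let $n\,\delta(a)$ be the largest row or column sum of $(|a_{ij}|)$. Let $\mathcal F$ be generated by $I_1$, the contaminated pairs and $\xi$. Note that $T_1$ is $\mathcal F$-measurable. The next lemma covers $\cH_0$ as the case $\eps=0$.

\begin{lem}\label{lem:clt}
Given $\mathcal F$, and if $M\le n/2$, $T-T_1$ has mean $O(M\delta(a))$ and variance $O(v(a))$. If $n\eps^2$, $n\delta(a)^2$ and $\max|a_{ij}|$ tend to $0$ and $v(a)\to v<\infty$, then the conditional law of $T-T_1$ converges in probability to $\cN(0,v)$.
\end{lem}

\begin{proof}
Given $\mathcal F$, the uncontaminated pairs form a uniform matching of the remaining $n-M$ rows and columns. Deleting $M$ rows and columns changes $\sum a_{ij}$ by at most $2Mn\delta(a)$, and $|\sum a_{ij}|\le n^2\delta(a)$. This gives the mean. Let $(d_{ij})$ be the remaining matrix after centering its rows and columns, so that $d_{ij}=a_{ij}+O(\delta(a))$. By \cite[Th.~2]{Hoe}, the variance is $\sum d_{ij}^2/(n-M-1)=O(v(a))$.

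Under the further assumptions, $M\delta(a)=O_P(n\eps\,\delta(a))\to0$. The deletion changes $v(a)$ by at most $2M\delta(a)\max|a_{ij}|$, and $\frac1n\sum(d_{ij}-a_{ij})^2=O(n\delta(a)^2)$. So the variance tends to $v$. For $v>0$, Hoeffding's theorem \cite[Th.~3]{Hoe} gives asymptotic normality, its condition being that $\max d_{ij}^2$ is negligible compared with the variance. For $v=0$, Chebyshev's inequality suffices.
\end{proof}

\section{Gaussian Mixture Copula Model}
We now take $C$ Gaussian and, without loss of generality, $F=G=\Phi$, the standard normal distribution function, with density $\phi$. Functions of $(u,v)$ are also viewed as functions of $(x,y)=(\Phi^{-1}(u),\Phi^{-1}(v))$. Put $\sigma^2=1-\rho$, $s^2=1-\rho^2$ and $\Psi=2\Phi-1$. For $\rho<1$, the density of $C$ is
\begin{equation}\label{dens}
c^*(x,y)=\frac1s\exp\Big(\frac{x^2}2-\frac{(x-\rho y)^2}{2s^2}\Big)\le\frac{e^{x^2/2}}\sigma,
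\end{equation}
and a Gaussian integration gives
\begin{equation}\label{dens2}
\int c^*(x,y)^2\phi(y)dy=\frac{e^{\rho^2x^2/(1+\rho^2)}}{s\sqrt{1+\rho^2}},\qquad
\int c^{*2}\,\IND{|x|\le z}=\frac1{s^2}\Psi\Big(\frac{sz}{\sqrt{1+\rho^2}}\Big).
\end{equation}

We use two facts about the normal scores $\zeta_i=\Phi^{-1}(i/(n+1))$. First, if $f\ge0$ has a bounded number of intervals of monotonicity, then
\begin{equation}\label{riemann}
\sum_if(\zeta_i)=(n+1)\int f(x)\phi(x)dx+O(\sup f).
\end{equation}
Second, under either hypothesis and for $0<h\le1/(1+|X_1|)$,
\begin{equation}\label{fluct}
\P\big(|\zeta_{R_1}-X_1|>h\mid X_1,Y_1\big)\le\frac{Ke^{X_1^2/2}}{nh^2},
\end{equation}
and likewise for $S_1$ and $Y_1$. Indeed, we may assume $e^{X_1^2/2}\le n$. The event forces $|R_1/(n+1)-\Phi(X_1)|\ge h\phi(X_1)/K$. As $R_1-1$ is conditionally ${\rm Bin}(n-1,\Phi(X_1))$, this difference has mean square at most $e^{-X_1^2/2}/n+1/n^2$.

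\subsection{The likelihood ratio rank test in the normal regime}
When $n\sigma^2>1$, define
\[
z_1=\sqrt{\log(n\sigma)},\qquad z_2=\sqrt{2\log(n\sigma^2)},\qquad z=\min(z_1,z_2),\qquad
\lambda=\frac{n\eps^2\rho^2}{1-\rho^2}\,\Psi(\sigma z).
\]
Beyond $z_1$ there are no contaminated pairs. Beyond $z_2$, the fluctuation of the ranks exceeds the spread of the contaminated component.

\begin{thm}\label{thm:normal}
Suppose that $n(1-\rho)\to\infty$ and $\lambda\to\Lambda\in[0,\infty)$. Then $\log L$ converges in law to $\cN(-\Lambda/2,\Lambda)$ under $\cH_0$, and $\risk\to2\Phi(-\sqrt\Lambda/2)$.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:limit} with $Z=\exp(\sqrt\Lambda N-\Lambda/2)$, where $N$ is standard normal. It suffices to establish two claims.
\begin{enumerate}
\item[(i)] There is $\bar L$ with $\E_0|L-\bar L|\to0$ and $\limsup\E_0\bar L^2\le e^\Lambda$.
\item[(ii)] If $\Lambda>0$, there is a statistic $T(\tau)$ that converges to $\cN(0,\Lambda)$ under $\cH_0$ and, under $\cH_1$, is bounded below by a variable that converges to $\cN(\Lambda,\Lambda)$.
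\end{enumerate}
Indeed, we can then take $Z_n'=\min(e^{T-\Lambda/2},A)$ with $A$ large, or $Z_n'=1$ if $\Lambda=0$. Passing to subsequences, we assume that $\rho$ converges.

\step{Dense case, $\lim\rho<1$} Here $\Psi(\sigma z)\to1$. The likelihood ratio $L^*$ of the full data satisfies $\E_0L^2\le\E_0L^{*2}=(1+\eps^2\rho^2/s^2)^n\to e^\Lambda$, which is (i).

For (ii), Mehler's formula reads $c^*-1=\sum_{k\ge1}\rho^kH_k(x)H_k(y)$, with $H_k$ the orthonormal Hermite polynomials. Hence $\sqrt n\,\eps(c^*-1)$ converges in $L^2$ to some $f$ with $\int f^2=\Lambda$ and $f_1=f_2=0$. By local asymptotic normality \cite[Lem.~3.10.11]{VW}, $\log L^*=T^*-\Lambda/2+o_P(1)$ under $\cH_0$, where $T^*=n^{-1/2}\sum_lf(U_l,V_l)$. Following H\'ajek \cite{HS}, let $T=\E_0[T^*\mid\tau]$. The matrix $f_{ij}=\E_0f(U_{(i)},V_{(j)})$ has zero row and column sums, so
\[
\E_0T^2=\frac{\sum f_{ij}^2}{n(n-1)}=\frac n{n-1}\,\E_0\big[\E_0[f(U_1,V_1)\mid R_1,S_1]^2\big]\to\Lambda.
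\]
The limit holds for continuous $f$ because $(R_1,S_1)/n\to(U_1,V_1)$ in probability, and in general by density in $L^2$. Thus $\E_0(T-T^*)^2\to0$, and (ii) follows from Le Cam's third lemma.

\step{Sparse case, $\rho\to1$} Put $\eta^2=n\eps^2/\sigma$. Since $\lambda\asymp\eta^2\min(z,1/\sigma)$ and $z\to\infty$, we have $\eta\to0$, and so $n\eps^2\to0$. By \eqref{dens} and the normal tail bound,
\begin{equation}\label{eta}
\eps c^*\le\eta\ \text{ on }\{|x|\le z_1\},\qquad n\eps\,\P(|N|>z_1)\le\eta.
\end{equation}
Let $f=\eps^2c^{*2}\,\IND{|x|\le z}$. By \eqref{dens2} and \eqref{eta},
\begin{equation}\label{f}
n\int f\to\Lambda,\qquad f\le\eta^2,\qquad f_1,f_2\le\eps\eta.
\end{equation}

\step{Proof of (i)} We use Lemma~\ref{lem:second} with $D=\{|x|\le z_1\}$ and $r=\sigma^{-2}$. Its first three conditions follow from $n\eps^2\to0$ and \eqref{eta}. The number of $l$ with $|X_l|>z_2$ has mean at most $ne^{-z_2^2/2}/z_2=r/z_2=o(r)$. So, with probability tending to one, $|X_{(i)}|\le z_2$ for all $i\notin E_r$. The left side of \eqref{central} is then at most $\frac1n\sum_{l,l'}f(X_l,Y_{l'})$. By \eqref{var} and \eqref{f}, this is $\Lambda+o_P(1)$, the terms with $l=l'$ contributing at most $\eta^2$. We may thus take $\ell=\Lambda+o(1)$. Finally, $n\eps^2\sqrt r=\eta^2\to0$, so $\sum_ke^{2k}\mu_k(r)\to0$ by Lemma~\ref{lem:mu}.

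\step{Proof of (ii)} Let $T$ be the linear rank statistic with $a_{ij}=\eps c^*(\zeta_i,\zeta_j)\IND{|\zeta_i|\le z}$. We have $\max a_{ij}\le\eta$. As $c^*$ is log-concave in each variable, \eqref{riemann} gives $\delta(a)=O(\eps+\eta/n)=O(\eps)$. Applying \eqref{riemann} in $j$ and then in $i$, with \eqref{dens2} and \eqref{f}, gives $v(a)\to\Lambda$. By Lemma~\ref{lem:clt}, it remains to show that $T_1\ge\Lambda-o_P(1)$ under $\cH_1$.

The sum $T_1^*=\sum_{l\in I_1}\eps c^*(X_l,Y_l)\IND{|X_l|\le z}$ has mean $n\int f$ and variance at most $\eta n\int f$, so it tends to $\Lambda$. Comparing the two sums term by term,
\[
\E_1(T_1^*-T_1)_+\le\Big(n\int f\Big)\,\tilde\E(1-Q)_+,\qquad Q=\frac{a_{R_1S_1}}{\eps c^*(X_1,Y_1)}.
\]
Under $\tilde\P$, the pair $(X_1,Y_1)$ has density proportional to $f(x,y)\phi(x)\phi(y)$, and the other pairs are independently drawn from \eqref{model}. We show that $Q\to1$ in $\tilde\P$-probability.

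By \eqref{dens2}, $X_1$ is $\cN(0,(1+\rho^2)/s^2)$ conditioned to lie in $[-z,z]$. Hence $\sigma X_1=O_P(1)$ and $\tilde\P(|X_1|>z-2)\le2/z$. Given $X_1$, $Y_1$ is normal with mean $2\rho X_1/(1+\rho^2)$ and variance $s^2/(1+\rho^2)$. Therefore $X_1-Y_1$ and $X_1-\rho Y_1$ are $O_P(\sigma)$. Now take $h=\sigma e^{-z/4}$ in \eqref{fluct}. When $|X_1|,|Y_1|\le z-1$, the bound is at most $Ke^{-z/2}$, because $e^{z^2/2}\le n\sigma^2$. So, with probability tending to one, $\zeta_{R_1}$ and $\zeta_{S_1}$ are within $h$ of $X_1$ and $Y_1$, and $|\zeta_{R_1}|\le z$. By \eqref{dens}, on that event $\log Q=O_P(zh+h/\sigma)=o_P(1)$.
\end{proof}

For comparison, here is the exact risk of the oracle, which refines \cite[Th.~1]{AHV}. Let $\lambda^*$ be defined like $\lambda$, with $z_1$ in place of $z$.

\begin{prp}\label{prp:oracle}
If $n\sigma\to\infty$ and $\lambda^*\to\Lambda<\infty$, the likelihood ratio test with known marginals has risk tending to $2\Phi(-\sqrt\Lambda/2)$.
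\end{prp}

\begin{proof}
When $\lim\rho<1$, this follows from the expansion of $\log L^*$ above. When $\rho\to1$, we again have $\eta\to0$ and \eqref{eta}. Let $\Delta_l=\eps c^*(X_l,Y_l)\IND{|X_l|\le z_1}-\eps$. Under $\cH_0$, $\E_0|L^*-\prod_l(1+\Delta_l)|\le\eta$, while $\max_l|\Delta_l|\to0$, $n\E_0\Delta_1\to0$ and $n\E_0\Delta_1^2\to\Lambda$. A Taylor expansion and Lindeberg's theorem show that $\log L^*$ converges to $\cN(-\Lambda/2,\Lambda)$.
\end{proof}

Take $\rho=1-n^{-\gamma}$ with $0<\gamma<1$. Then $z_1^2=(1-\gamma/2)\log n$, $z_2^2=(2-2\gamma)\log n$, and $\lambda/\lambda^*\to z/z_1$. On the boundary, where $\gamma=4\beta-2$, this ratio is the efficiency announced in the introduction.

\subsection{The likelihood ratio rank test in the polymer regime}
Fix $\kappa\ge0$ and $\theta>0$, and let $\omega(t)=\sqrt{2\kappa}\,\phi(\Phi^{-1}(t))$. Let $B$ be a standard Brownian bridge, and let $N,N_1,N_2,\dots$ be independent standard normal variables, independent of $B$. For $\bt$ in $\mathcal S_k=\{0<t_1<\dots<t_k<1\}$, let $q_\bt$ be the density of $(\sqrt2B(t_p)+\omega(t_p)N_p)_{p\le k}$. With $W$ a white noise on $(0,1)\times\mathbb R$, define
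\begin{equation}\label{Z}
Z=1+\sum_{k\ge1}\theta^k\int_{\mathcal S_k}\int_{\mathbb R^k}q_\bt(\mathbf x)\,W(dt_1dx_1)\cdots W(dt_kdx_k).
\end{equation}

\begin{thm}\label{thm:polymer}
Suppose that $n(1-\rho)\to\kappa\in[0,\infty)$ and $n^{3/4}\eps\to\theta\in(0,\infty)$. Then the series \eqref{Z} converges in $L^2$, $L$ converges in law to $Z$ under $\cH_0$, and $\risk\to\E\min(Z,1)\in(0,1)$.
\end{thm}

When $\kappa=0$, put $t^*=\theta^4/2$ and rescale time by $t^*$ and space by $\sqrt{t^*/2}$. Then \eqref{Z} becomes the chaos series of $\sqrt{2\pi t^*}\,\mathcal Z(t^*,0)$, where $\partial_t\mathcal Z=\frac12\partial_x^2\mathcal Z+\mathcal Z\dot W$ and $\mathcal Z(0,\cdot)=\delta_0$. So $\log L+\theta^4/48$ converges in law to the KPZ crossover distribution $F_{t^*}$, for which \cite[Th.~1.1]{ACQ} gives explicit formulas.

\begin{proof}
We verify the conditions of Lemma~\ref{lem:limit}.

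\step{Second moment} As in Theorem~\ref{thm:any}, we apply Lemma~\ref{lem:second} to the checkerboard version of $C$, with $r=n$ and $\ell=0$. We claim that, for each $k$,
\begin{equation}\label{mulimit}
\mu_k(n)\to\theta^{2k}\int_{\mathcal S_k}\|q_\bt\|_2^2\,d\bt.
\end{equation}
By Lemma~\ref{lem:mu} and dominated convergence, this implies $\E Z^2<\infty$ and $\limsup\E_0\bar L^2\le\E Z^2$.

Let $w_\bi(\bj)=g(\bi,\bj)/(n)_k$, which is a probability distribution in $\bj$. Then
\[
\mu_k(n)=(1+o(1))\,\theta^{2k}\int_{\mathcal S_k}n^{k/2}\sum_\bj w_\bi(\bj)^2\,d\bt,\qquad \bi=\lceil n\bt\rceil,
\]
the integrand being zero if $\bi$ has a repeated entry. Otherwise $d_p\ge n(t_{p+1}-t_p)/2$, with $t_0=0$ and $t_{k+1}=1$. By \eqref{gaps}, the integrand is thus bounded by a multiple of the integrable function $\prod_{p=0}^k(t_{p+1}-t_p)^{-1/2}$. It remains to find its limit for fixed $\bt$.

We have $w_\bi(\bj)=\E[b_\bj(\mathbf V)/(n)_k]$, where, given the $U_{(i_p)}$, the $V_p$ are independent with densities $c(U_{(i_p)},\cdot)$. Each $V_p$ is obtained from $U_{(i_p)}$ by the Gaussian transition $x\mapsto\rho x+sN_p$ on the normal scale, preceded and followed by a displacement of at most $n^{-4/3}$. Let $\Sigma=(t_p\wedge t_{p'}-t_pt_{p'})_{p,p'}$. By the central limit theorem for quantiles and $ns^2\to2\kappa$,
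\[
\sqrt n(\mathbf V-\bi/n)\ \text{ converges in law to }\ \cN\big(0,\Sigma+{\rm diag}(\omega(t_p)^2)\big).
\]
Also, $\mathbf V$ leaves any fixed neighborhood of $\bt$ with exponentially small probability.

Next, $b_\bj(\mathbf v)/(n)_k\le1$ is the probability that $v_1,\dots,v_k$ receive the ranks $\bj$ when pooled with $n-k$ uniform variables. By the multinomial local limit theorem, $n^{k/2}$ times this probability equals the $\cN(0,(v_p\wedge v_{p'}-v_pv_{p'}))$ density at $(\bj-n\mathbf v)/\sqrt n$, up to an error that is $o(1)$ uniformly in $\bj$ and in $\mathbf v$ near $\bt$. The translates of a Gaussian density are uniformly bounded and equicontinuous. Taking the expectation therefore gives
\[
\sup_\bj\big|n^{k/2}w_\bi(\bj)-q_\bt((\bj-\bi)/\sqrt n)\big|\to0.
\]
In particular, the law of $(\bj-\bi)/\sqrt n$ under $w_\bi$ converges to $q_\bt$. Hence
\[
n^{k/2}\sum_\bj w_\bi(\bj)^2=\sum_\bj w_\bi(\bj)\,q_\bt((\bj-\bi)/\sqrt n)+o(1)\to\|q_\bt\|_2^2,
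\]
which proves \eqref{mulimit}.

\step{Under the null hypothesis} For $f$ smooth with compact support in $(0,1)\times\mathbb R$, let $T(f)$ be the linear rank statistic with $a_{ij}=n^{-1/4}f(i/n,(j-i)/\sqrt n)$. Here $v(a)\to\|f\|_2^2$ and $\delta(a)=O(n^{-3/4})$, so Lemma~\ref{lem:clt} applies. By linearity in $f$, the $T(f)$ converge jointly to the $W(f)$.

\step{Under the alternative hypothesis} We work with the original copula. Let $\hat F_0,\hat G_0$ be the empirical distribution functions of the uncontaminated $U$'s and $V$'s, and $B_n=\sqrt n(\hat G_0-\hat F_0)$. By Donsker's theorem, $B_n$ converges to $\sqrt2B$. For $l\in I_1$, we have $R_l=n\hat F_0(U_l)+O(M)$ and $S_l=n\hat G_0(V_l)+O(M)$. Moreover, $n^{-1/4}M\to\theta$ and $\max_{l\in I_1}|V_l-U_l|\to0$ in probability. The asymptotic equicontinuity of the empirical process then gives
\[
T_1=n^{-1/4}\sum_{l\in I_1}f\big(U_l,\sqrt n(V_l-U_l)+B_n(U_l)\big)+o_P(1).
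\]
Given $I_1$, the pairs $(U_l,\sqrt n(V_l-U_l))$, $l\in I_1$, are iid and independent of $B_n$, and their law converges to that of $(U,\omega(U)N)$ with $U$ uniform. By Chebyshev's inequality given $B_n$, $T_1$ converges in law to $\theta\nu(f)$, where
\[
\nu(f)=\int_0^1\E\big[f(t,\sqrt2B(t)+\omega(t)N)\mid B\big]dt.
\]
With Lemma~\ref{lem:clt}, we obtain $\E_1e^{{\rm i}T(f)}\to e^{-\|f\|_2^2/2}\,\E e^{{\rm i}\theta\nu(f)}$. The chaos expansion of $e^{{\rm i}W(f)}$ shows that
\[
\E\big[Ze^{{\rm i}W(f)}\big]=e^{-\|f\|_2^2/2}\sum_{k\ge0}({\rm i}\theta)^k\int_{\mathcal S_k}\int_{\mathbb R^k}q_\bt(\mathbf x)\prod_pf(t_p,x_p)\,d\mathbf x\,d\bt,
\]
and the double integral equals $\E\nu(f)^k/k!$. Hence $\E_1e^{{\rm i}T(f)}\to\E[Ze^{{\rm i}W(f)}]$.

Finite linear combinations of the variables $\cos W(f)$ and $\sin W(f)$ are dense in the square-integrable functionals of $W$. We take for $Z'$ such a combination close to $Z$, and for $Z_n'$ the same combination with $T(f)$ in place of $W(f)$. Lemma~\ref{lem:limit} now applies. The limit risk lies in $(0,1)$ because $Z\ge0$, $\E Z=1$, and $Z$ is not constant.
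\end{proof}

\subsection{The detection boundary}
\begin{thm}\label{thm:boundary}
For arbitrary sequences $(\eps,\rho)$, and with $J$ as in \eqref{J}, we have $\risk\to1$ if and only if $J\to0$, and $\risk\to0$ if and only if $J\to\infty$.
\end{thm}

\begin{proof}
We may assume that $J$ and $n\sigma^2$ have limits in $[0,\infty]$. If $n\sigma^2\to\infty$, then $\log(n\sigma^2)\le z^2\le2\log(n\sigma^2)$, so $J\asymp\lambda$. Otherwise $J\asymp n^{3/2}\eps^2$. By Theorems \ref{thm:any}, \ref{thm:normal} and \ref{thm:polymer}, $\risk\to1$ if $J\to0$, and $\risk$ stays away from $0$ and $1$ if $J$ has a finite positive limit.

Let $J\to\infty$. It suffices to find $m=o(n)$ and a rank test for samples of size $m$ whose risk stays away from $1$. Indeed, the fraction of rejections among $\lfloor n/m\rfloor$ disjoint blocks then separates the hypotheses.

If $\eps\rho$ stays away from $0$, take $m=2$. Two observations are concordant with probability $1/2$ under $\cH_0$, and under $\cH_1$ with probability
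\[
\tfrac12+\tfrac1\pi\big[2\eps(1-\eps)\arcsin(\rho/2)+\eps^2\arcsin\rho\big]\ge\tfrac12+\tfrac1{2\pi}\eps\rho.
\]
Otherwise we may assume $\eps\rho\to0$. Let $J(m)$ be \eqref{J} with $m$ in place of $n$ and the same $(\eps,\rho)$. The ratio $J(m)/m^{3/2}$ is nonincreasing and at most $\eps^2\rho^2$. So the smallest $m$ with $J(m)\ge1$ tends to infinity and satisfies $J(m)\le2^{3/2}$. Also $n/m\ge(J/J(m))^{2/3}\to\infty$. The first part of the proof, at sample size $m$, provides the test.
\end{proof}

For $\eps=n^{-\beta}$ and $\rho=1-n^{-\gamma}$, the boundary for rank tests is thus $\beta=1/2+\min(\gamma,1)/4$. In particular, the higher criticism rank test of \cite{AHV} is first-order optimal among rank tests in all regimes.

\subsection{A weighted higher criticism rank test}
For each integer $k\ge1$ with $h_k:=2^k/\sqrt n\le1/4$, let $y_k=\min(\sqrt k,1/h_k)$ and $v_k=nh_ky_k$. Let $T^{(k)}$ be the linear rank statistic with
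\[
a^{(k)}_{ij}=e^{\zeta_i^2/2}\,\IND{|\zeta_i|\le y_k,\ |\zeta_i-\zeta_j|\le h_k}.
\]
For a constant $q$, consider the test that rejects when
\begin{equation}\label{test}
\max_k\frac{T^{(k)}}{\sqrt{v_k\log(k+1)}}\ge q\qquad\text{or}\qquad\sum_lR_lS_l\ge\frac{n(n+1)^2}4+qn^{5/2}.
\end{equation}
An iterated logarithm is the usual price of adaptation in testing \cite{Spo}. Here it is not paid in the polymer regime.

\begin{thm}\label{thm:adapt}
For each $\alpha\in(0,1)$ there is $q$ such that the test \eqref{test} has size at most $\alpha$ for $n$ large, and has power tending to one whenever $J/\log\log(e^e+n(1-\rho))\to\infty$. Conversely, there is $\delta>0$ such that any sequence of tests, even with known marginals, is asymptotically powerless against some sequence of alternatives with $J=\delta\log\log n$.
\end{thm}

\begin{proof}
Since $h_ky_k\le1$ and $e^{k/2}\le nh_k$, \eqref{riemann} gives $\delta(a^{(k)})\le Kh_k$, and then $v(a^{(k)})\le Kv_k$. Also,
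\begin{equation}\label{max}
\max_{i,j}a^{(k)}_{ij}\le e^{k/2}\le(e/2)^{k/2}n^{-1/4}\sqrt{v_k}\le n^{-1/8}\sqrt{v_k}.
\end{equation}

\step{Under the null hypothesis} By \cite[Th.~4.3]{BDR}, any linear rank statistic satisfies
\[
\P_0(T\ge t)\le4\exp\Big(-\frac{t^2}{K(v(a)+t\max|a_{ij}|)}\Big),\qquad t>0.
\]
Spearman's statistic has null mean $n(n+1)^2/4$ and variance at most $n^5$. So, for $n$ large, the size is at most $\sum_{k\ge1}4(k+1)^{-q^2/K}+q^{-2}$, which is below $\alpha$ for $q$ large.

\step{Under the alternative hypothesis} It is shown in the proof of \cite[Prop.~4]{AHV} that Spearman's statistic has mean at least $n^3/4+n^3\eps\rho/(4\pi)-O(n^2)$ and variance $O(n^5)$. This settles the case $\sqrt n\,\eps\rho\to\infty$. We may therefore assume that $\sqrt n\,\eps\rho$ is bounded, and then $J\to\infty$ forces $\sigma\to0$ and $\eps\to0$.

Fix a large $A$ and choose $k$ with $A\le h_k/\max(\sigma,n^{-1/2})<2A$. Then $h_k\to0$. Up to constants depending on $A$, $\log(k+1)$ is at most $\log\log(e^e+n\sigma^2)$, and $n\eps^2y_k/h_k$ is at least $J$. Hence
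\[
m_*:=n\eps y_k/\sqrt{2\pi}\gg\sqrt{v_k\log(k+1)}.
\]
The sum $\Sigma_*=\sum_{l\in I_1}e^{X_l^2/2}\IND{|X_l|\le y_k/2}$ has mean $m_*$ and, by \eqref{max}, variance at most $m_*e^{k/2}=o(m_*^2)$.

Call a term of $\Sigma_*$ good if $|X_l-Y_l|$, $|\zeta_{R_l}-X_l|$ and $|\zeta_{S_l}-Y_l|$ are all at most $h_k/3$. For a good term, $a^{(k)}_{R_lS_l}\ge e^{X_l^2/2}/2$. Given $X_l$ with $|X_l|\le y_k/2$, the mean square of $Y_l-X_l$ is $\sigma^4X_l^2+s^2\le3\sigma^2$. So, by \eqref{fluct}, the term fails to be good with probability at most $27/A^2+Ke^{k/2}4^{-k}\le K/A$. By Markov's inequality, the terms that are not good sum to at most $m_*/4$ with probability at least $1-K/A$. Thus $T_1\ge m_*/4$ with probability at least $1-K/A-o(1)$. By Lemma~\ref{lem:clt}, $T^{(k)}-T_1=O_P(n\eps h_k+\sqrt{v_k})=o_P(m_*)$. The power is therefore at least $1-K/A-o(1)$, and $A$ is arbitrary.

\step{Lower bound} For $1\le j\le m:=\lfloor\log n/(8\log\log n)\rfloor$, let $\sigma_j=n^{-1/4}(\log n)^j$, and choose $\eps_j$ so that $J=\delta\log\log n$. Then $n\eps_j^2\sqrt{\log n}/\sigma_j\asymp J$. Let $\bar L_j$ be the likelihood ratio of the full data, with the $j$th copula density set to zero on $\{|x|>\sqrt{2\log n}\}$. It is smaller than the true one and has null mean at least $1-\eps_j$. For $j\le j'$, we bound the $j'$th density by \eqref{dens} and integrate the $j$th, which gives
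\[
\E_0\bar L_j\bar L_{j'}\le\exp\big(Kn\eps_j\eps_{j'}\sqrt{\log n}/\sigma_{j'}\big)\le\exp\big(KJ\sqrt{\sigma_j/\sigma_{j'}}\big).
\]
So the average of the $\bar L_j$ has second moment at most $(\log n)^{K\delta}/m+1+o(1)$, which tends to $1$ for $\delta$ small. Any test then has risk at least $1-o(1)$ on average over $j$.
\end{proof}

\section{Discussion}
\paragraph{The cost of unknown marginals}
By Proposition~\ref{prp:all}, $\risk$ is also the minimax risk over all tests when $F$ and $G$ are unknown. In the parameterization of \cite{AHV}, ignorance of the marginals therefore costs nothing asymptotically for $\beta\le2/3$, and a constant factor in $\eps$ for $2/3<\beta<3/4$. For $\beta>3/4$ it makes detection impossible, although the oracle succeeds for every $\beta<1$ when $\rho$ is close enough to $1$.

\paragraph{Adaptation on the boundary}
The tests that attain the limits in Theorems \ref{thm:normal} and \ref{thm:polymer} use the parameters. Theorem~\ref{thm:adapt} gives the order of the price for not knowing them, but we have not determined the constant in front of the iterated logarithm.

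\paragraph{Other copulas}
The rate in Theorem~\ref{thm:any} is the best possible over all copulas, as the case $\rho=1$ shows. For a given non-Gaussian family the boundary may lie higher. Lemmas \ref{lem:second} to \ref{lem:clt} do not use normality and could serve to locate it.

\end{document}
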